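\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,booktabs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}_0}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\underline{\alpha}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Forecasting Away Heavy Tails:\\ Noncausal Processes Conditioned on Their Entire Past}

\bigskip
\textbf{Abstract}
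\end{center}

{\small\noindent
For a two-sided moving average with power-law errors, we determine the tail of the predictive distribution given the entire past, and the lightest tail that any forecast error can have. On the logarithmic scale both are given by explicit variational formulae, valid for every multivariate filter with geometric decay and a transfer function of full row rank. The formulae yield the critical order of the conditional moments and of the moments of the best forecast error. For a noncausal autoregression with $p$ distinct positive roots and tail exponent $\alpha$, the latter order is $\min\{p\alpha,\;p+(\alpha-1)\lceil (p+1)/2\rceil\}$, whereas linear forecasts cannot improve on $\alpha$. For filters of infinite order the power tails can disappear altogether. We obtain exact asymptotics for a class of infinite autoregressions, and tails of log-normal type for the noncausal fractionally integrated process. These processes can have infinite variance and yet be forecast with an error that has moments of all orders. No filter covered by the formulae achieves tails lighter than log-normal.

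\medskip\noindent
\textit{Keywords:} Noncausal process, Infinite past, Conditional moments, Nonlinear prediction, Heavy tails, Speculative bubble
}

\section{Introduction}

Noncausal processes, whose present value loads on future errors, are widely used to describe speculative bubbles. When the errors are heavy-tailed, one large future error produces a run-up followed by a collapse [Gouri\'eroux and Zako\"ian (2017), Fries and Zako\"ian (2019); see also Rosenblatt (2000)]. The run-up is observed first, so the predictive distribution can have lighter tails than the marginal one. Whether variance-based forecasts make sense, and how often a crash comes as a surprise, both depend on how much lighter they are.

The available answers involve few conditioning variables. Under a condition on its spectral measure, one component of a bivariate $\alpha$-stable vector has conditional moments of all orders below $2\alpha+1$ given the other [Samorodnitsky and Taqqu (1994, Theorem 5.1.3), Cioczek-Georges and Taqqu (1998)]. Fries (2022) applied this to $(X_t,X_{t+h})$ for a stable moving average, computed the first four conditional moments, and derived crash odds given that $X_t$ is large. He left open the conditioning on the entire past, as well as the multivariate case. Other work describes the limiting shape of future paths after finitely many large observations [Fries (2018), Gouri\'eroux, Lu and Robert (2025)], or approximates conditional distributions numerically [Dumitrescu, Peignon and Thomas (2026), Krabbe (2026)]. The limit theorems retain a single large error. They do not measure the rarer events that decide whether conditional moments exist and how large forecast errors can be.

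This paper conditions on the entire past and answers two questions. First, how fast does the predictive tail decay, for almost every observed past? Second, how fast can the tail of the forecast error decay, over all forecasts? Theorem \ref{theo:main} answers both on the logarithmic scale, for multivariate processes with any finite number of error sequences, stable or not. It shows that $2\alpha+1$ is not the real limit to predictability. The real limit is a tail of order $\exp(-C\log^2x)$, and natural models reach it. In particular, nonlinear forecasting can remove the power tails completely. This is impossible for linear forecasts such as those of Cline and Brockwell (1985), whose errors inherit the tail exponent of the noise.

It is known in fixed dimension that a heavy-tailed vector reaches an atypical direction through several large jumps [Hiraba (2003), Watanabe (2007), Forsstr\"om and Steif (2020)]. Here the dimension is infinite, the number of large errors may grow with the level, and their sizes spread over many scales. Our proofs use the approach of Shepp (1965) to translates of product measures and the two-point method of Le Cam (1973). The idea that redundant linear measurements can correct a few gross errors is familiar from coding and from Cand\`es and Tao (2005). The Schur function expansion used for autoregressions goes back to Gessel (1990).

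Section \ref{sec:cost} introduces the model and two rate functions. Section \ref{sec:main} states the main theorem and works out three families of examples. Section \ref{sec:crash} draws the consequence for crash odds and Section \ref{sec:conc} concludes. The longer proofs are in the Appendix.

\section{Invisible errors and their cost}\label{sec:cost}

Consider the $d$-variate process
\begin{equation}\label{eq:model}
X_t=\sum_{k\in\ZZ}A_k\,\boldsymbol{\eps}_{t+k},
\end{equation}
where the $A_k$ are $d\times m$ matrices and the $m$ components of $(\boldsymbol\eps_t)$ are mutually independent i.i.d.\ sequences with densities $f_1,\dots,f_m$. Let $\FF=\sigma(X_t,\,t\le0)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{assumption}\label{as:err}
For each $i$, $\log f_i$ is Lipschitz, and $(1+|y|)^{1+\alpha_i}f_i(y)$ is bounded away from $0$ and $\infty$ for some $\alpha_i>0$.
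\end{assumption}

\begin{assumption}\label{as:fil}
$\|A_k\|\le Cq^{|k|}$ for some $q<1$, and $\sum_kA_ke^{ik\omega}$ has rank $d$ for every real $\omega$.
\end{assumption}

Assumption \ref{as:err} covers Student errors and stable errors with $\alpha<2$ and $|\beta|<1$. Assumption \ref{as:fil} covers mixed causal-noncausal ARMA processes without unit roots, filters of infinite order, and models with more errors than observed series.

We list the scalar errors in one sequence $\eps=(\eps_j)_{j\in\ZZ}$, giving component $i$ at date $t$ the label $j=mt+i-1$. We write $\alpha_j$ for the tail exponent of $\eps_j$ and $\al=\min_j\alpha_j$. Each component of $X_t$ is a linear form in $\eps$, and we call its coefficient sequence a \textit{row of date $t$}. Let $M\subset\ell^2(\ZZ)$ be the closed span of the rows of dates $t\le0$, and let $P$ be the orthogonal projection onto $M$. Adding a vector of $M^\perp$ to $\eps$ leaves the whole past unchanged. The variable to be forecast is
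\[
Y=\sum_jb_j\eps_j,\qquad |b_j|\le Cq^{|j|},\qquad b\notin M.
\]
Under Assumption \ref{as:fil}, any nonzero linear combination of the components of $X_1,\dots,X_h$ is of this form.

A \textit{profile} is a sequence $s=(s_j)$ with $s_j\ge1$, and $s_j=1$ for all but finitely many $j$. It records the orders of magnitude of the errors. Put $S=\mathrm{diag}(s_j)$, $n(s)=\#\{j:s_j>1\}$ and $|s|=\sum_j\log s_j$, and use the same notation for profiles $r$ and $u$. The operator $\Sigma_s=PS^2P$ on $M$ is a finite-rank perturbation of the identity. Define
\[
\sigma(s)=\min_{w\in M}\|S(b-w)\|,\qquad D(s)=\tfrac12\log\det\Sigma_s,
\]
where $\|\cdot\|$ is the $\ell^2$ norm. Both quantities are nondecreasing in $s$. With $\vee$ the entrywise maximum, set
\[
\CC(s|r)=\sum_j\alpha_j\log s_j+D(s\vee r)-D(r).
\]
Our two rate functions are
\begin{align}
I(x)&=\inf\big\{\CC(s|1):\ \sigma(s)\ge x\big\},\label{eq:I}\\
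J(x)&=\inf\big\{\max\big(\CC(s|r),\CC(r|s)\big):\ \sigma(s\vee r)\ge x\big\}.\label{eq:J}
\end{align}
They are deterministic and nondecreasing, and they depend on the error laws only through the tail exponents.

\begin{rem}[Reading the formulae]\rm
If the errors were Gaussian with standard deviations $s_j$, then $\sigma(s)$ would be the standard deviation of the forecast error. The sum in $\CC(s|r)$ is the cost of drawing errors of sizes $s$. The term $D(s\vee r)-D(r)$ is the further cost of tuning them so that the past looks as if it came from errors of sizes $r$. Thus $I(x)$ is the cost of the cheapest way to move $Y$ by $x$ behind an ordinary past. Likewise $J(x)$ is the cost of the cheapest pair of scenarios that share a past and disagree about $Y$ by $x$.
\end{rem}

\begin{lem}\label{lem:basic}
Points $\iota)$ to $\iota\iota\iota)$ hold whenever the rows and $b$ are square-summable.\\
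$\iota)$ We have $\sigma(s)=\max\{\scal{b,e}:e\in M^\perp,\ \|S^{-1}e\|\le1\}$ and $0\le D(s\vee r)-D(r)\le|s|$. In particular $\al|s|\le\CC(s|r)\le C|s|$.\\
$\iota\iota)$ For $\lambda>1$, let $\tilde s=(s/\lambda)\vee1$ and $\tilde r=(r/\lambda)\vee1$. Then $\sigma(\tilde s\vee\tilde r)\ge\sigma(s\vee r)/\lambda$, $\CC(\tilde s|\tilde r)\le\CC(s|r)$ and $n(\tilde s)\le|s|/\log\lambda$.\\
$\iota\iota\iota)$ For large $x$, $c\log x\le J(x)\le I(x)\le CJ(x)$.\\
$\iota v)$ Under Assumption \ref{as:fil}, and after increasing $q<1$ if necessary, $|P_{ij}|\le Cq^{|i-j|}$. Moreover $I(x)\le C\log^2x$ for large $x$.
\end{lem}
\textit{Proof.} See Appendix \ref{app:basic}.

\section{Predictive tails given the entire past}\label{sec:main}

\subsection{Main result}

A \textit{forecast} is any $\FF$-measurable random variable. We write $\hat Y$ for a conditional median of $Y$ given $\FF$.

\begin{theo}\label{theo:main}
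Let Assumptions \ref{as:err} and \ref{as:fil} hold and let $\delta\in(0,1)$.\\
$\iota)$ Almost surely, for all large $x$,
\[
(1-\delta)\,I(x^{1-\delta})\ \le\ -\log\PP\big(|Y|>x\,\big|\,\FF\big)\ \le\ (1+\delta)\,I(x^{1+\delta}).
\]
$\iota\iota)$ For all large $x$,
\[
(1-\delta)\,J(x^{1-\delta})\ \le\ -\log\PP\big(|Y-\hat Y|>x\big)\ \le\ (1+\delta)\,J(x^{1+\delta}),
\]
and the right-hand inequality holds for every forecast in place of $\hat Y$.
\end{theo}
\textit{Proof.} See Appendices \ref{app:low} and \ref{app:up}.

\medskip
The conditional median is therefore optimal on this scale at all large levels at once. By Lemma \ref{lem:basic}, neither tail can be lighter than $\exp(-C\log^2x)$. In particular $Y$ never has a finite conditional exponential moment. For power moments, integrating the tails gives the following.

\begin{cor}\label{cor:mom}
Under the same assumptions, let
\[
\gamma=\liminf_{x\to\infty}\frac{I(x)}{\log x},\qquad\gamma^*=\liminf_{x\to\infty}\frac{J(x)}{\log x}.
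\]
$\iota)$ $\EE[|Y|^g|\FF]$ is almost surely finite for $0<g<\gamma$ and almost surely infinite for $g>\gamma$.\\
$\iota\iota)$ $\EE|Y-\hat Y|^g<\infty$ for $0<g<\gamma^*$. For $g>\gamma^*$, no forecast error has a finite moment of order $g$.\\
$\iota\iota\iota)$ $\gamma=\infty$ if and only if $\gamma^*=\infty$. That is, all conditional moments exist if and only if some forecast error has moments of all orders.
\end{cor}

\subsection{Examples}

In the examples $d=m=1$, the errors satisfy Assumption \ref{as:err} with exponent $\alpha$, and $Y=X_1$. The forward and backward operators are $F$ and $B$, and $X_t=\sum_ka_k\eps_{t+k}$.

\subsubsection{Noncausal autoregressions of finite or infinite order}

Let $1\le p\le\infty$ and $1>\rho_1>\rho_2>\dots>0$, with $\sup_i\rho_{i+1}/\rho_i<1$. The last condition is automatic if $p<\infty$. Let $\phi$ be a polynomial with $\phi(0)=1$ and no zero in the closed unit disc. Consider the stationary solution of
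\[
\prod_{i=1}^p(1-\rho_iF)\,\phi(B)X_t=\eps_t .
\]

\begin{theo}\label{theo:ar}
$\iota)$ If $p<\infty$, then $\PP(|X_1|>x|\FF)=x^{-\gamma+o(1)}$ almost surely and $\PP(|X_1-\hat X_1|>x)=x^{-\gamma^*+o(1)}$, with
\[
\gamma=(p+1)\alpha+p,\qquad\gamma^*=\min\Big\{p\alpha,\ p+(\alpha-1)\Big\lceil\frac{p+1}{2}\Big\rceil\Big\}.
\]
$\iota\iota)$ If $p=\infty$, let $L(x)=\sum_{k\ge0}\log^+(x\rho_1\cdots\rho_k)$. Then $L(x)/\log x\to\infty$ and
\begin{align*}
-\log\PP(|X_1|>x|\FF)&\sim(1+\alpha)\,L(x)\quad\text{almost surely},\\
-\log\PP(|X_1-\hat X_1|>x)&\sim\min\Big\{\alpha,\frac{1+\alpha}{2}\Big\}\,L(x).
\end{align*}
\end{theo}
\textit{Proof.} See Appendix \ref{app:ar}.

\begin{table}[h]\centering\small
\begin{tabular}{lcccc}
\toprule
$p$ & 1 & 2 & 3 & 4\\\midrule
$\gamma$ & $2\alpha+1$ & $3\alpha+2$ & $4\alpha+3$ & $5\alpha+4$\\
$\gamma^*$ & $\alpha$ & $2\alpha$ & $\min(3\alpha,2\alpha+1)$ & $\min(4\alpha,3\alpha+1)$\\
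\bottomrule
\end{tabular}
\caption{\footnotesize Critical orders of the conditional moments ($\gamma$) and of the best forecast error ($\gamma^*$).}
\end{table}

For $p=1$ we recover the order $2\alpha+1$ of Gouri\'eroux and Zako\"ian (2017), and forecasting does not improve the tail exponent of the error. With Cauchy errors $\gamma^*=p$, so three noncausal roots give a forecast error of finite variance, although $X_t$ has no mean. For $\rho_i=\theta^i$, $i\ge1$, one finds
\[
L(x)\sim\frac{2\sqrt2}{3}\,\frac{(\log x)^{3/2}}{\sqrt{\log(1/\theta)}}.
\]

\begin{rem}[A change of regime at $\alpha=1$]\rm
The minima in Theorem \ref{theo:ar} correspond to two ways of misleading a forecaster. For $\alpha<1$, the cheapest is to draw so many large errors that the past cannot disentangle them. For $\alpha>1$, it is cheaper to draw about half as many, and to tune them so that they imitate the other half.
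\end{rem}

\subsubsection{Fractional and typical filters}

The next result shows that the log-normal limit is reached. Its first part concerns a long-memory filter, which lies outside Assumption \ref{as:fil}.

\begin{theo}\label{theo:logn}
Let $T(x)$ denote either $\PP(|X_1-\hat X_1|>x)$ or $\PP(|X_1|>x|\FF)$. The bounds below hold for large $x$, almost surely in the second case.\\
$\iota)$ Let $\alpha>1$, $\EE\eps_0=0$ and $X_t=(1-F)^{-\nu}\eps_t$ with $0<\nu<1-1/\min(\alpha,2)$. Then
\[
c\log^2x\le-\log T(x)\le C\log^2x .
\]
$\iota\iota)$ Let $0<\rho<1$, $a_k=0$ for $k<0$ and $a_k=\rho^kz_k$ for $k\ge0$. For almost every sequence $(z_k)$ under the uniform product measure on $[-1,1]^{\mathbb N}$,
\[
c\,\frac{\log^2x}{\log\log x}\le-\log T(x)\le C\log^2x .
\]
\end{theo}
\textit{Proof.} See Appendix \ref{app:logn}.

\section{Forecasting bubble crashes}\label{sec:crash}

Fries (2022) computes the probability of a crash given only that the current level is high. Given the entire past, this probability typically splits into zeros and ones.

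\begin{prop}\label{prop:crash}
Let $d=m=1$, let Assumption \ref{as:err} hold, and suppose $\EE|X_h-\hat X_h|^g<\infty$ for some $g>\alpha$. For $\eta>0$, define the odds of a crash and of survival by
\[
\Pi_0=\PP\big(|X_h|\le\eta|X_0|\,\big|\,\FF\big),\qquad\Pi_1=\PP\big(|X_h|>3\eta|X_0|\,\big|\,\FF\big).
\]
Then $\EE\big[\min(\Pi_0,\Pi_1)\,\big|\,|X_0|>x\big]=O(x^{\alpha-g})$ as $x\to\infty$.
\end{prop}
\textit{Proof.} The closed interval with centre $\hat X_h$ and radius $\eta|X_0|$ cannot meet both $\{|y|\le\eta|X_0|\}$ and $\{|y|>3\eta|X_0|\}$. Hence on $\{|X_0|>x\}$ we have $\min(\Pi_0,\Pi_1)\le\PP(|X_h-\hat X_h|>\eta x|\FF)$, whose expectation is $O(x^{-g})$. Finally $\PP(|X_0|>x)\ge cx^{-\alpha}$, because $X_0$ is a nonzero multiple of one error plus an independent variable. \hfill$\Box$

\medskip
That higher-order dynamics reveal the crash date in the limit was observed by Fries (2018) and by Gouri\'eroux, Lu and Robert (2025). Proposition \ref{prop:crash} gives a rate. At horizon one it applies with any $g\in(\alpha,\gamma^*)$ to the autoregressions with $p\ge2$, and with every $g>\alpha$ to all our examples of infinite order. For $p=1$ we have $\gamma^*=\alpha$, in agreement with the non-degenerate geometric odds of Fries (2022).

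\section{Concluding remarks}\label{sec:conc}

Given the entire past, large surprises in a linear process come from combinations of large errors that leave no trace. The cost of the cheapest such combination determines both the predictive tail and the best achievable forecast error. Depending on the filter, these tails range from the power law of the errors to a log-normal law.

Some questions are not settled here. The results are logarithmic, so they do not decide whether the moment of exactly critical order exists, and they do not give closed forms for the moments. Totally skewed stable errors violate Assumption \ref{as:err}. For hyperbolically decaying filters we have treated the fractional case only, and the constants in Theorem \ref{theo:logn} are not identified.

\appendix

\section{Proof of Lemma \ref{lem:basic}}\label{app:basic}

$\iota)$ The number $\sigma(s)$ is the distance from $Sb$ to $SM$, and $(SM)^\perp=S^{-1}M^\perp$. This gives the dual formula. With $\Lambda=P\,\mathrm{diag}\big((s_j^2-r_j^2)^+\big)P$ we have
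\begin{equation}\label{eq:incr}
D(s\vee r)-D(r)=\tfrac12\log\det(\Id+\Sigma_r^{-1}\Lambda).
\end{equation}
The right-hand side is nonnegative, nondecreasing in $\Lambda$ and nonincreasing in $\Sigma_r$. Let $\mathbf e_j$ be the $j$th coordinate vector and $v=P\mathbf e_j$. Raising one entry from $r_j$ to $s_j$ multiplies $\det\Sigma_r$ by $1+(s_j^2-r_j^2)\scal{v,\Sigma_r^{-1}v}$. This is at most $s_j^2/r_j^2$, because $\Sigma_r\ge r_j^2vv^*$. Raising the entries one at a time gives the bound $|s|$.

$\iota\iota)$ The first and last claims are immediate. For the second, note that $\lambda^2\Sigma_{\tilde r}\ge\Sigma_r$ and $\lambda^2(\tilde s_j^2-\tilde r_j^2)^+\le(s_j^2-r_j^2)^+$, and apply \eqref{eq:incr}.

$\iota\iota\iota)$ If $\sigma(s\vee r)\ge x$, then $s$ or $r$ has an entry of size at least $x/\|b\|$, so $J(x)\ge c\log x$. Taking $r=1$ gives $J\le I$. Finally $\CC(s\vee r|1)\le C(|s|+|r|)\le C\max(\CC(s|r),\CC(r|s))$.

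$\iota v)$ By Parseval's identity and the rank condition, the rows of all dates form a Riesz sequence. If $\mathsf A$ is the matrix of the rows of dates $t\le0$, then
\begin{equation}\label{eq:proj}
P=\mathsf A^*(\mathsf A\mathsf A^*)^{-1}\mathsf A .
\end{equation}
If a matrix is boundedly invertible on $\ell^2$ and its entries decay geometrically away from the diagonal, then so do those of its inverse, possibly at a slower rate [Jaffard (1990)]. This gives the bound on $P_{ij}$. Hence $v=b-Pb\ne0$ satisfies $|v_j|\le Cq^{|j|}$. Take $e=xv/\|v\|^2\in M^\perp$ and $s_j=\max(1,Kxq^{|j|/2})$. Then $\scal{b,e}=x$, and $\|S^{-1}e\|\le1$ for a large constant $K$. So $\sigma(s)\ge x$, while $|s|\le C\log^2x$. \hfill$\Box$

\section{Proof of Theorem \ref{theo:main}: the right-hand inequalities}\label{app:low}

This appendix does not use Assumption \ref{as:fil}. We only suppose that Assumption \ref{as:err} holds, that the rows and $b$ are square-summable, that the series defining $X_t$ and $Y$ converge almost surely, and that $I(x)=O(\log^2x)$. Events are regarded as sets of error sequences on which these series converge. Events of $\FF$ are then invariant under translation by $M^\perp$.

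We need two facts about the errors. First, for every event $\mathcal E$ and every $e\in\ell^2$,
\begin{equation}\label{eq:tv}
|\PP(\eps+e\in\mathcal E)-\PP(\eps\in\mathcal E)|\le C\|e\|.
\end{equation}
Indeed, the Lipschitz condition gives $\int\big(\sqrt{f_i(y+z)}-\sqrt{f_i(y)}\big)^2dy\le Cz^2$. The squared Hellinger distance is subadditive over products, and the Hellinger distance controls total variation. Second, if $\varphi_v$ is the $N(0,v^2)$ density, then
\begin{equation}\label{eq:conv}
f_i*\varphi_v\le C\max(1,v)^{\alpha_i}f_i .
\end{equation}
This is clear on $[-1,1]$. For $|y|>1$, split $\int f_i(y-z)\varphi_v(z)\,dz$ at $|z|=|y|/2$ and use $\varphi_v(z)\le Cv^{\alpha_i}|z|^{-1-\alpha_i}$.

\begin{lem}\label{lem:plant}
Let $s,r$ be profiles, $n=n(s\vee r)+1$ and $0<\eta\le1$. There is a centred Gaussian pair $(\xi,\xi')$ with values in a finite-dimensional subspace of $\ell^2$, independent of $\eps$, with the following properties.\\
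$\iota)$ $\xi-\xi'\in M^\perp$, and $\scal{b,\xi-\xi'}$ has standard deviation at least $\eta\,\sigma(s\vee r)$.\\
$\iota\iota)$ For every event $\mathcal E$,
\[
\PP(\eps+\xi\in\mathcal E)\le C^ne^{\CC(s|r)}\,\PP(\eps\in\mathcal E)+C\eta\sqrt n,
\]
and the same holds for $\xi'$ with $\CC(r|s)$.\\
$\iota\iota\iota)$ If $r=1$, then $\EE\|\xi'\|^2\le2n\eta^2$.
\end{lem}

\noindent\textit{Proof.} Let $V$ be spanned by the vectors $Pv$ and $v-Pv$, where $v$ ranges over $b$ and the $\mathbf e_j$ with $s_j\vee r_j>1$. Then $\dim V\le2n$ and $\dim PV\le n$. The space $V$ is invariant under $P$, $S$ and $R$, and $S=R=\Id$ on $V^\perp$. So the determinants of $\Sigma_s$, $\Sigma_r$ and $\Sigma_{s\vee r}$ can be computed on $PV$.

Let $\zeta,\zeta'$ be independent centred Gaussian vectors in $V$ with covariances $\eta^2S^2$ and $\eta^2R^2$. Let $(\xi,\xi')$ have the law of $(\zeta,\zeta')$ conditioned on $P\zeta=P\zeta'$. The variance of $\scal{b,\xi-\xi'}$ is
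\[
\eta^2\min_{w\in PV}\scal{b-w,(S^2+R^2)(b-w)}\ge\eta^2\sigma(s\vee r)^2,
\]
which proves $\iota)$. Gaussian conditioning decreases covariances, which proves $\iota\iota\iota)$.

Let $\kappa'$ and $\kappa''$ be the densities of $P\zeta'$ and $P\zeta-P\zeta'$ on $PV$. The law of $\xi$ has density $\kappa'(P\,\cdot)/\kappa''(0)$ with respect to the law of $\zeta$. Since $S^2+R^2\le2\,\mathrm{diag}(s\vee r)^2$, this density is at most
\begin{equation}\label{eq:ratio}
\frac{\kappa'(0)}{\kappa''(0)}=\Big(\frac{\det_{PV}(\Sigma_s+\Sigma_r)}{\det_{PV}\Sigma_r}\Big)^{1/2}\le2^{n/2}e^{D(s\vee r)-D(r)}.
\end{equation}
Write $\xi^s$ and $\zeta^s$ for the vectors obtained by keeping only the coordinates with $s_j>1$. Again by the decrease of covariances, $\EE\|\xi-\xi^s\|^2\le\EE\|\zeta-\zeta^s\|^2\le2n\eta^2$. By \eqref{eq:tv} and \eqref{eq:ratio},
\[
\PP(\eps+\xi\in\mathcal E)\le2^{n/2}e^{D(s\vee r)-D(r)}\,\PP(\eps+\zeta^s\in\mathcal E)+C\eta\sqrt n .
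\]
The nonzero coordinates of $\zeta^s$ are independent $N(0,\eta^2s_j^2)$ variables. So \eqref{eq:conv} gives $\PP(\eps+\zeta^s\in\mathcal E)\le C^n\prod_js_j^{\alpha_j}\,\PP(\eps\in\mathcal E)$. This proves $\iota\iota)$, the claim for $\xi'$ being symmetric. \hfill$\Box$

\subsection{Forecast errors}

Take a pair within $1$ of the infimum defining $J(x^{1+\delta})$, and apply Lemma \ref{lem:basic} $\iota\iota)$ with $\lambda=x^{\delta/2}$. We obtain profiles $s,r$ such that
\[
\sigma(s\vee r)\ge x^{1+\delta/2},\qquad\max(\CC(s|r),\CC(r|s))\le J(x^{1+\delta})+1,\qquad n\le C\,\frac{J(x^{1+\delta})}{\log x}.
\]
In particular $n=O(\log x)$ and $n=o(J(x^{1+\delta}))$. Apply Lemma \ref{lem:plant} with $\eta=x^{-\delta/4}$. Then $\eta\sqrt n=O(x^{-\delta/5})$, and $|\scal{b,\xi-\xi'}|>2x$ with probability $1-O(x^{-\delta/4})$.

Let $\tilde Y$ be any forecast and $\mathcal E=\{|Y-\tilde Y|>x\}$. The sequences $\eps+\xi$ and $\eps+\xi'$ have the same past, hence the same forecast. If $|\scal{b,\xi-\xi'}|>2x$, at least one of them lies in $\mathcal E$. Therefore
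\[
1-O(x^{-\delta/5})\le2C^ne^{J(x^{1+\delta})+1}\,\PP(\mathcal E),
\]
uniformly in $\tilde Y$. This is the right-hand inequality of $\iota\iota)$ for large $x$.

\subsection{Conditional tails}

Make the same construction with $r=1$ and with $I$ in place of $J$. Let $K=C^ne^{\CC(s|1)}$ be the factor in Lemma \ref{lem:plant} $\iota\iota)$, and put
\[
\mathcal E=\{|Y|>x\},\qquad\mathcal G=\{\PP(\mathcal E|\FF)<1/(2K)\}\in\FF .
\]
The variable $\scal{b,\xi}$ is Gaussian and independent of $\eps$. By points $\iota)$ and $\iota\iota\iota)$ of the lemma, its standard deviation is at least $x^{1+\delta/4}/2$ for large $x$. So $\PP(\eps+\xi\notin\mathcal E)=O(x^{-\delta/4})$. By \eqref{eq:tv},
\[
\PP(\eps+\xi\in\mathcal G)=\PP(\eps+\xi'\in\mathcal G)\ge\PP(\mathcal G)-O(x^{-\delta/5}).
\]
Applying the lemma to $\mathcal E\cap\mathcal G$ gives
\[
\PP(\mathcal G)\le K\,\PP(\mathcal E\cap\mathcal G)+O(x^{-\delta/5})\le\tfrac12\PP(\mathcal G)+O(x^{-\delta/5}).
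\]
Thus $\PP(\mathcal G)=O(x^{-\delta/5})$. By the Borel--Cantelli lemma, almost surely $\PP(|Y|>x|\FF)\ge1/(2K)$ for all large $x$ of the form $2^k$. Moreover $\log(2K)\le(1+o(1))I(x^{1+\delta})$. Since $\delta$ is arbitrary, monotonicity in $x$ gives the right-hand inequality of $\iota)$. \hfill$\Box$

\section{Proof of Theorem \ref{theo:main}: the left-hand inequalities}\label{app:up}

Let $\eps,\eps'$ be two copies of the error sequence that have the same past $(X_t)_{t\le0}$ and are conditionally independent given it. Let $Y,Y'$ be the corresponding values, and put $e=\eps-\eps'$. Almost surely $e$ grows at most polynomially and $\mathsf Ae=0$. Hence $Pe=0$ by \eqref{eq:proj}, all the sums being absolutely convergent. Set
\[
\tau=x^{\delta/2},\qquad W=\lceil\log^3x\rceil .
\]

\subsection{Truncation}

For $l=1,\dots,W$, consider the disjoint zones $\{j:\big||j|-3lW\big|\le W\}$. A zone is \textit{clean} for a sequence if all the entries in it are at most $\tau$ in absolute value. Let $\Omega$ be the set of sequences $y$ for which more than half of the zones are clean and $|y_j|\le q^{-W/2}(1+|j|)^{2/\al}$ for all $j$. Then, for large $x$,
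\[
\PP(\eps\notin\Omega)\le2^W(CW\tau^{-\al})^{W/2}+Cq^{\al W/2}\le e^{-cW}.
\]
Suppose $\eps,\eps'\in\Omega$. Then some zone $l$ is clean for both. Let $\chi$ be the indicator of $[-3lW,3lW]$. As $Pe=0$, we have $(P\chi e)_i=\sum_jP_{ij}(\chi_j-\chi_i)e_j$. Lemma \ref{lem:basic} $\iota v)$ then gives
\begin{equation}\label{eq:trunc}
\|P\chi e\|\le C\sum_jq^{||j|-3lW|}\,|e_j|\le C\tau .
\end{equation}
Indeed, the indices in the zone contribute at most $C\tau$, and the others at most $Cq^{W/2}W^{4/\al}$. The decay of $b$ also gives $|Y-Y'-\scal{b,\chi e}|\le1$.

Let $s_j$ be the smallest of $1,2,4,\dots$ such that $|\chi_j\eps_j|\le\tau s_j$. Define $r$ from $\eps'$ in the same way, and let $u=s\vee r$. The vector $\chi e-P\chi e$ lies in $M^\perp$, and $\|U^{-1}(\chi e-P\chi e)\|\le C\tau W$. By Lemma \ref{lem:basic} $\iota)$ and $\sigma(u)\ge\sigma(1)>0$, we get $|Y-Y'|\le C\tau W\sigma(u)$. So for large $x$,
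\begin{equation}\label{eq:nec}
|Y-Y'|>x\quad\Longrightarrow\quad\sigma(s\vee r)\ge x^{1-\delta}.
\end{equation}

\subsection{The probability of a pair of profiles}

Fix $l$, $s$ and $r$. Let $\pi(l,s,r)$ be the probability that $\eps,\eps'\in\Omega$, that zone $l$ is clean for both, and that their profiles are $s$ and $r$. We claim that, for large $x$ and uniformly in $l,s,r$,
\begin{equation}\label{eq:pair}
\pi(l,s,r)\le\tau^{-\al n(s)/2}\,e^{-\CC(s|r)} .
\end{equation}
This is trivial if $n=n(s)=0$. Otherwise let $\zeta\in\mathbb R^n$ be the restriction of $\eps$ to $\{j:s_j>1\}$, extended by zero when needed. On the event considered, $P\zeta=Pv$ with
\[
v=\chi\eps'-(\chi\eps-\zeta)+P\chi e,\qquad\|R^{-1}v\|\le C\tau W,
\]
by \eqref{eq:trunc}. The operator $RP\Sigma_r^{-1}PR$ is an orthogonal projection, so $\scal{Pv,\Sigma_r^{-1}Pv}\le\|R^{-1}v\|^2$. Hence $\zeta$ lies in the non-random ellipsoid
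\[
\|S^{-1}\zeta\|^2+\scal{P\zeta,\Sigma_r^{-1}P\zeta}\le(C\tau W)^2 .
\]
Let $\Theta:\mathbb R^n\to M$ be the map $z\mapsto PSz$. The volume of the ellipsoid is at most
\[
(C\tau W)^ne^{|s|}\det(\Id+\Theta^*\Sigma_r^{-1}\Theta)^{-1/2}\le(C\tau W)^ne^{|s|}\,e^{D(r)-D(s\vee r)}.
\]
Here we used $\det(\Id+\Theta^*\Sigma_r^{-1}\Theta)=\det(\Id+\Sigma_r^{-1}\Theta\Theta^*)$, the inequality $\Theta\Theta^*\ge\Lambda$, and \eqref{eq:incr}. On the event considered we also have $|\zeta_j|>\tau s_j/2$ whenever $s_j>1$. In this region the density of $\zeta$ is at most $\prod_{s_j>1}C(\tau s_j)^{-1-\alpha_j}$. Multiplying the two bounds gives $\pi(l,s,r)\le(CW\tau^{-\al})^ne^{-\CC(s|r)}$, and \eqref{eq:pair} follows.

\subsection{Summation}

Let $\omega(s)=\prod_{s_j>1}(\tau^{1/2}s_j)^{-\delta\al/2}$. Summing over the dyadic profiles carried by $[-3W^2,3W^2]$ gives, for large $x$,
\[
\sum_s\omega(s)\le\big(1+C\tau^{-\delta\al/4}\big)^{6W^2+1}\le2 .
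\]
By symmetry, \eqref{eq:pair} also holds with $s$ and $r$ exchanged on the right. Call the two bounds $\pi_1$ and $\pi_2$. If $\sigma(s\vee r)\ge x^{1-\delta}$, then
\[
\pi(l,s,r)\le\min(\pi_1,\pi_2)^{1-\delta}(\pi_1\pi_2)^{\delta/2}\le e^{-(1-\delta)J(x^{1-\delta})}\,\omega(s)\,\omega(r).
\]
The symmetrisation inequality for medians, applied conditionally on $\FF$, together with \eqref{eq:nec}, yields
\[
\PP(|Y-\hat Y|>x)\le2\,\PP(|Y-Y'|>x)\le8We^{-(1-\delta)J(x^{1-\delta})}+4e^{-cW}.
\]
Since $c\log x\le J(x)\le C\log^2x$ and $\delta$ is arbitrary, this proves the left-hand inequality of $\iota\iota)$.

For $\iota)$, let $\mathcal T$ be the event that $\eps'\in\Omega$, $|Y'|\le x$ and $|\eps'_j|\le\tau$ for all $|j|\le3W^2$. Then $\PP(\mathcal T^c)\le x^{-c}$. On $\mathcal T\cap\{\eps\in\Omega,\ |Y|>2x\}$ we have $r=1$ and $\sigma(s)\ge x^{1-\delta}$. For such $s$, \eqref{eq:pair} gives $\pi(l,s,1)\le e^{-(1-\delta)I(x^{1-\delta})}\omega(s)$. By conditional independence,
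\[
\EE\big[\PP(|Y|>2x|\FF)\,\PP(\mathcal T|\FF)\big]=\PP(|Y|>2x,\ \mathcal T)\le3We^{-(1-\delta)I(x^{1-\delta})}.
\]
Apply Markov's inequality and the Borel--Cantelli lemma along $x=2^k$. Almost surely, for large $k$, we get $\PP(\mathcal T|\FF)\ge1/2$ and
\[
\PP(|Y|>2x|\FF)\le6k^2We^{-(1-\delta)I(x^{1-\delta})}.
\]
As $I(x)\ge c\log x$ and $\delta$ is arbitrary, monotonicity in $x$ completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{theo:ar}}\label{app:ar}

Assumption \ref{as:fil} holds, so it suffices to evaluate $I$ and $J$. The factor $\phi(B)$ changes neither $M$ nor $b$ modulo $M$, and we take $\phi=1$. Put $\rho_i=0$ for $i>p$, with $0^0=1$. Let $\pi_k=\rho_1\cdots\rho_k$, with $\pi_0=1$, and $L(x)=\sum_{k\ge0}\log^+(x\pi_k)$. Choose $\theta<1$ with $\rho_1\le\theta$ and $\rho_{i+1}\le\theta\rho_i$. Then $\pi_k\le\theta^{k^2/2}$, so $L(x)=O(\log^{3/2}x)$.

\subsection{Expansion over partitions}

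For a partition $\mu$ with $\ell$ nonzero parts, let $\mathsf s_\mu$ be the Schur function of $(\rho_i)$, and let $\rho^\mu=\prod_i\rho_i^{\mu_i}$. The $a_k$ are the complete symmetric functions of $(\rho_i)$. We use two standard facts [Macdonald (1995, Chapter I)]: $\mathsf s_\mu=\det(a_{\mu_i-i+k})_{i,k}$, and $\mathsf s_\mu$ is the sum of the monomials of the semistandard tableaux of shape $\mu$. One such tableau has monomial $\rho^\mu$, and in every tableau the entries of row $i$ are at least $i$. Hence
\begin{equation}\label{eq:schur}
\rho^\mu\le\mathsf s_\mu\le C_0^\ell\rho^\mu,\qquad C_0=\prod_{k\ge1}(1-\theta^k)^{-1}.
\end{equation}
For a profile $u$ and $h\in\{0,1\}$, define
\[
u_{\mu,h}=\prod_{i\ge1}u_{\mu_i-i+h+1},\qquad Z_h(u)=\sum_\mu\mathsf s_\mu^2u_{\mu,h}^2,\qquad V_h=\max_\mu\rho^\mu u_{\mu,h}\ge1 .
\]
Let $\kappa=(1+|u|)^{-1/2}$. We have $(\rho^\mu u_{\mu,h})^2\le V_h^2e^{2\kappa|u|}(\rho^\mu)^{2\kappa}$ and $(\rho^\mu)^{2}\le\theta^{\ell^2/2+\sum_i\mu_i}$. Moreover $\max_\ell C_0^{2\ell}\theta^{\kappa\ell^2/2}\le e^{C/\kappa}$, and $\sum_\mu\theta^{\kappa\sum_i\mu_i}=\prod_{k\ge1}(1-\theta^{\kappa k})^{-1}\le e^{C/\kappa}$. With \eqref{eq:schur}, this gives
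\begin{equation}\label{eq:dom}
V_h^2\le Z_h(u)\le V_h^2\exp\big(C\sqrt{1+|u|}\big).
\end{equation}
Multiply the rows of dates $h,h-1,\dots,h-N+1$ by $U$. For large $N$, the Cauchy--Binet formula shows that their Gram determinant is the part of $Z_h(u)$ with $\ell\le N$. Letting $N\to\infty$ in the ratios of Gram determinants, we obtain
\begin{equation}\label{eq:Z}
e^{2D(u)}=Z_0(u)/Z_0(1),\qquad\sigma(u)^2=Z_1(u)/Z_0(u).
\end{equation}

\subsection{A sufficient profile}

Define $e$ by $\prod_i(1-\rho_iz)=\sum_{k\ge0}e_{1-k}z^k$ and $e_j=0$ for $j>1$. Then $e\in M^\perp$ and $\scal{b,e}=1$. Also $|e_{1-k}|\le C_0^k\pi_k$, by \eqref{eq:schur} for a single column. Let $x''=x\exp(K\sqrt{\log x})$, and let $\bar u$ be the profile with $\bar u_{1-k}=\max(1,x''\pi_k)$ for $k\ge0$ and all other entries equal to $1$.

For large constants $K_0$ and $K$ we have $\|\bar U^{-1}xe\|\le1$. To see this, bound the entry of index $1-k$ by $xC_0^k/x''$ if $k\le K_0\sqrt{\log x}$, and by $xC_0^k\theta^{k^2/2}$ otherwise. Hence
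\[
\sigma(\bar u)\ge x,\qquad|\bar u|=L(x''),\qquad x''=x^{1+o(1)}.
\]
In \eqref{eq:I} and \eqref{eq:J} we may therefore restrict attention to profiles with $|s|+|r|=O(\log^{3/2}x)$.

\subsection{A necessary condition}

Let $\sigma(u)\ge x$ and $|u|=O(\log^{3/2}x)$. By \eqref{eq:dom} and \eqref{eq:Z}, $V_1\ge x'V_0$ with $x'=x^{1-o(1)}$. Let $\mu$ attain $V_1$, and put $j_i=\mu_i-i+2$. For $0\le k\le p$, the partition
\[
\mu'=(\mu_1+1,\dots,\mu_k+1,\mu_{k+2},\mu_{k+3},\dots)
\]
satisfies $u_{\mu',0}=u_{\mu,1}/u_{j_{k+1}}$. Since the $\rho_i$ decrease, it also satisfies $\rho^{\mu'}\ge\pi_k\rho^\mu/\rho_{k+1}^{\mu_{k+1}}$. From $\rho^{\mu'}u_{\mu',0}\le V_0\le V_1/x'$ we deduce
\begin{equation}\label{eq:entries}
u_{j_{k+1}}\ge\rho_{k+1}^{\mu_{k+1}}u_{j_{k+1}}\ge x'\pi_k .
\end{equation}
Let $N=\#\{k\ge0:x'\pi_k>1\}$. Testing $V_0$ on the partition $(\mu_2,\dots,\mu_N)$ gives $V_0\ge\prod_{i=2}^N\rho_i^{\mu_i}u_{j_i}\ge\prod_{k=1}^{N-1}x'\pi_k$. The $j_i$ being distinct, we conclude that
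\begin{equation}\label{eq:lowD}
|u|\ge L(x'),\qquad D(u)\ge L(x')-\log x'-C .
\end{equation}
Finally, let $u=s\vee r$ with $|s|\ge|r|$. Since $D(r)\le|r|\le|s|$ and $D(r)\le D(u)$,
\begin{equation}\label{eq:lowJ}
\CC(s|r)\ge\alpha|s|+\big(D(u)-|s|\big)^+ .
\end{equation}

\subsection{Finite order}

Put $y=\log x$, so that $L(x)=(p+1)y+O(1)$. Only partitions with $\ell\le p$ contribute to $Z_0$, and each of them involves exactly $p$ indices $j\ge1-p$. Thus $D(\bar u)\le py+o(y)$. Together with \eqref{eq:lowD}, this gives $I(x)\sim((p+1)\alpha+p)y$.

Let $k_0=\lceil(p+1)/2\rceil\le p$. By \eqref{eq:entries}, $u$ has $p+1$ entries of size at least $x^{1-o(1)}$, and one of $s,r$ carries at least $k_0$ of them. By \eqref{eq:lowD} and \eqref{eq:lowJ},
\[
\liminf J(x)/y\ge\min_{k\ge k_0}\big\{\alpha k+(p-k)^+\big\}=\min\{p\alpha,\ p+(\alpha-1)k_0\},
\]
the minimum being attained at $k=k_0$ or $k=p$.

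Conversely, for either value of $k$, let $s$ keep the first $k$ and $r$ the last $k$ of the $p+1$ large entries of $\bar u$. Then $s\vee r=\bar u$. Any $k\le p$ indices in $\{1-p,\dots,1\}$ occur among the numbers $\mu_i-i+1$ for some partition with $\ell\le p$. So $D(s)$ and $D(r)$ are at least $ky-O(1)$, and both costs are at most $(\alpha k+p-k)y+o(y)$. This proves $\iota)$.

\subsection{Infinite order}

Clearly $L(x)/\log x\to\infty$. The derivative of $y\mapsto L(e^y)$ is $N(y)=\#\{k:\pi_k>e^{-y}\}$. Since $\pi_{2k}\le\pi_k^2$, we have $N(2y)\le2N(y)$, and so $yN(2y)\le8L(e^y)$. Hence $L(x^{1\pm\delta})=(1+O(\delta))L(x)$.

The profile $\bar u$ and \eqref{eq:lowD} now give $I\sim(1+\alpha)L$. Since $|s|\ge|u|/2$ in \eqref{eq:lowJ},
\[
\liminf J/L\ge\min_{z\ge1/2}\big\{\alpha z+(1-z)^+\big\}=\min\{\alpha,(1+\alpha)/2\}.
\]
The pair $s=r=\bar u$ costs $\alpha L(x'')$. Alternatively, give the entries of $\bar u$ of even index to $s$ and those of odd index to $r$. As $\pi_k$ decreases, both $|s|$ and $|r|$ equal $L(x'')/2+O(\log x)$. By Lemma \ref{lem:basic} $\iota)$, both costs are then at most $(1+\alpha)L(x'')/2+O(\log x)$. This proves $\iota\iota)$. \hfill$\Box$

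\section{Proof of Theorem \ref{theo:logn}}\label{app:logn}

\subsection{The fractional filter}

Here $a_k=\Gamma(k+\nu)/(\Gamma(\nu)\Gamma(k+1))$ for all $k\in\ZZ$, with $1/\Gamma$ vanishing at the nonpositive integers. The rows are square-summable. The series converge almost surely, because $\sum_ka_k^g<\infty$ for some $g\in(1,\min(\alpha,2))$ and the errors are centred. We write $(z)_k=z(z+1)\cdots(z+k-1)$.

\medskip\noindent\textit{Lower bound on $T$.} Let $(1-z)^{n+\nu}=\sum_{k\ge0}\beta_kz^k$ and $e_j=\beta_{n+1-j}$, with $\beta_k=0$ for $k<0$. The inner product of $e$ with the row of date $t$ is the coefficient of $z^{n+1-t}$ in $(1-z)^n$. So $e\in M^\perp$ and $|\scal{b,e}|=1$. We have $\sum_k|\beta_k|\le2^{n+1}$, and for $k>n$,
\[
|\beta_k|\le\binom{k}{n+1}^{-1}\le\Big(\frac{n+1}{k}\Big)^{n+1}.
\]
Take $s_{n+1-k}=4^n$ for $0\le k<2n+2$, and $s_j=1$ otherwise. Then $\|S^{-1}e\|\le C2^{-n}$, so $\sigma(s)\ge c2^n$, while $|s|=O(n^2)$. Thus $I(x)=O(\log^2x)$, and Appendix \ref{app:low} gives $-\log T(x)\le C\log^2x$.

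\medskip\noindent\textit{Upper bound on $T$.} We first show that any $n$ errors can be eliminated from the forecast error at a price $C^n$. Let $\mathcal N\subset\ZZ$ have at most $n$ elements, $n\ge1$, and put $N=n+4$. For $0\le k\le N$, the row of date $1-k$ has entry
\[
a_{i+k}=\frac{\Gamma(i+\nu)}{\Gamma(\nu)\Gamma(i+N+1)}\,Q_k(i),\qquad Q_k(i)=(i+\nu)_k\,(i+k+1)_{N-k},
\]
at index $i+1$. The polynomial $Q_k$ vanishes at $-\nu,\dots,-\nu-k+1$ but not at $-\nu-k$. So the $Q_k$ form a basis of the polynomials of degree at most $N$. Only $Q_0$ is nonzero at $-\nu$, where it equals $(1-\nu)_N$. Consequently the sequence
\[
w_{i+1}=\frac{(1-\nu)_N\,\Gamma(i+\nu)}{\Gamma(\nu)\Gamma(i+N+1)}\prod_{j\in\mathcal N}\frac{j-1-i}{j-1+\nu}
\]
is $b$ minus a finite combination of past rows, and it vanishes on $\mathcal N$.

The $l$th smallest of the numbers $|j-1+\nu|$, $j\in\ZZ$, is at least $cl$. So the product is at most $C^n\binom{|i|+n}{n}$ in absolute value. The factor in front of it is zero for $i<-N$. In absolute value it is at most $\binom N{|i|}$ for $-N\le i<0$, and at most $\binom{i+N}{N}^{-1}$ for $i\ge0$. It follows that
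\[
|w_j|\le C^n(1+|j|)^{-4}\qquad\text{for all }j,
\]
with $C$ independent of $\mathcal N$.

Now take two copies $\eps,\eps'$ with the same past, as in Appendix \ref{app:up}. Let $\mathcal N$ be the set of $j$ with $\max(|\eps_j|,|\eps'_j|)>\sqrt x\,(1+|j|)^2$, and let $n=\lfloor c_0\log x\rfloor$ with $c_0$ small. If $\#\mathcal N\le n$, then
\[
|X_1-X_1'|=\Big|\sum_jw_j(\eps_j-\eps_j')\Big|\le C^n\sqrt x\le x .
\]
Otherwise one of the copies has more than $n/2$ exceedances, which has probability at most $2(Cx^{-\alpha/2})^{n/2}$. By symmetrisation, $\PP(|X_1-\hat X_1|>x)\le e^{-c\log^2x}$. Markov's inequality and the Borel--Cantelli lemma along $x=2^k$ give the same bound conditionally on $\FF$, with a smaller $c$. As $\hat X_1$ is finite and $\FF$-measurable, the bound for $\PP(|X_1|>x|\FF)$ follows.

\subsection{Typical filters}

In this subsection expectations refer to $(z_k)$, and $z_k=0$ for $k<0$. Given $(z_k)_{k\ge1}$, the imaginary part of the transfer function is almost surely a nonzero analytic function, so it has finitely many zeros on the circle. Only finitely many values of $z_0$ can therefore violate Assumption \ref{as:fil}. By Theorem \ref{theo:main} and Lemma \ref{lem:basic}, it remains to show that $\sigma(u)\ge x$ implies $|u|\ge c\log^2x/\log\log x$.

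For $\mathcal N\subset[1-n,\infty)$ with $n$ elements, let $\Delta_{\mathcal N}=\det(z_{j-t})_{1-n\le t\le0,\,j\in\mathcal N}$, with $\Delta_\emptyset=1$. If $1-n\in\mathcal N$, then $\Delta_{\mathcal N}=\pm z_0\Delta_{\mathcal N\setminus\{1-n\}}$. Otherwise the variable $z_k$ with $k=\max\mathcal N+n-1\ge1$ appears exactly once in the matrix. Its cofactor is $\pm\Delta_{\mathcal N\setminus\{\max\mathcal N\}}$, and all other entries have smaller indices. Since $\EE|vz_k+v'|^{-1/2}\le2|v|^{-1/2}$ for constants $v,v'$, induction gives
\[
\EE\big[|\Delta_{\mathcal N}|^{-1/2}\,\big|\,z_0\big]\le K^n,\qquad K=\max(2,|z_0|^{-1/2}).
\]
Sum over $n$ and $\mathcal N$ with weights $(2K)^{-n}\prod_{j\in\mathcal N}(2+|j|)^{-2}$. The sum is almost surely finite. Hence there is almost surely a $c>0$ such that, for all $n$ and $\mathcal N$,
\begin{equation}\label{eq:minor}
|\Delta_{\mathcal N}|\ge c^n\prod_{j\in\mathcal N}(2+|j|)^{-4}.
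\end{equation}

Let $\sigma(u)\ge x$. We may assume $|u|\le\log^2x$. Put $W=\lceil\log^3x\rceil$ and $n=\lfloor c_0\log x/\log\log x\rfloor$. Suppose that at most $n$ of the entries $u_j$, $1-n\le j\le W$, exceed $\sqrt x$. Include their indices in a set $\mathcal N\subset[1-n,W]$ with $n$ elements. By Cramer's rule and \eqref{eq:minor}, there are numbers $\lambda_t$ with $|\lambda_t|\le W^{Cn}$ such that
\[
w_j=\rho^{j-1}\Big(z_{j-1}-\sum_{t=1-n}^0\lambda_tz_{j-t}\Big)
\]
vanishes on $\mathcal N$. This sequence is $b$ minus a combination of past rows, and it also vanishes for $j<1-n$. Therefore
\[
\sigma(u)\le\|Uw\|\le W^{Cn}\big(\sqrt x+e^{|u|}\rho^W\big)<x
\]
for small $c_0$ and large $x$, a contradiction. So more than $n$ entries of $u$ exceed $\sqrt x$, and $|u|\ge\frac n2\log x$. \hfill$\Box$

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
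\item Cand\`es, E. J. and Tao, T. (2005). Decoding by linear programming. \textit{IEEE Transactions on Information Theory} 51, 4203--4215.
\item Cioczek-Georges, R. and Taqqu, M. S. (1998). Sufficient conditions for the existence of conditional moments of stable random variables. In \textit{Stochastic Processes and Related Topics}. Birkh\"auser.
\item Cline, D. B. H. and Brockwell, P. J. (1985). Linear prediction of ARMA processes with infinite variance. \textit{Stochastic Processes and their Applications} 19, 281--296.
\item Dumitrescu, E., Peignon, J. and Thomas, A. (2026). Tail-aware density forecasting of locally explosive time series: a neural network approach. arXiv:2601.14049.
\item Forsstr\"om, M. P. and Steif, J. E. (2020). A formula for hidden regular variation behavior for symmetric stable distributions. \textit{Extremes} 23. arXiv:1910.09813.
\item Fries, S. (2018). Path prediction of aggregated $\alpha$-stable moving averages using semi-norm representations. arXiv:1809.03631.
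\item Fries, S. (2022). Conditional moments of noncausal alpha-stable processes and the prediction of bubble crash odds. \textit{Journal of Business and Economic Statistics} 40. arXiv:1805.05397.
\item Fries, S. and Zako\"ian, J.-M. (2019). Mixed causal-noncausal AR processes and the modelling of explosive bubbles. \textit{Econometric Theory} 35, 1234--1270.
\item Gessel, I. M. (1990). Symmetric functions and P-recursiveness. \textit{Journal of Combinatorial Theory A} 53, 257--285.
\item Gouri\'eroux, C., Lu, Y. and Robert, C. Y. (2025). The causal-noncausal tail processes: an introduction. arXiv:2506.04046.
\item Gouri\'eroux, C. and Zako\"ian, J.-M. (2017). Local explosion modelling by non-causal process. \textit{Journal of the Royal Statistical Society B} 79, 737--756.
\item Hiraba, S. (2003). Asymptotic estimates for densities of multi-dimensional stable distributions. \textit{Tsukuba Journal of Mathematics} 27, 261--287.
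\item Jaffard, S. (1990). Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \textit{Annales de l'Institut Henri Poincar\'e C} 7, 461--476.
\item Krabbe, F. B. (2026). Causal non-causal state space models and the modelling of financial bubbles. arXiv:2608.28115.
\item Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \textit{Annals of Statistics} 1, 38--53.
\item Macdonald, I. G. (1995). \textit{Symmetric Functions and Hall Polynomials}, 2nd edition. Oxford University Press.
\item Rosenblatt, M. (2000). \textit{Gaussian and Non-Gaussian Linear Time Series and Random Fields}. Springer.
\item Samorodnitsky, G. and Taqqu, M. S. (1994). \textit{Stable Non-Gaussian Random Processes}. Chapman and Hall.
\item Shepp, L. A. (1965). Distinguishing a sequence of random variables from a translate of itself. \textit{Annals of Mathematical Statistics} 36, 1107--1112.
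\item Watanabe, T. (2007). Asymptotic estimates of multi-dimensional stable densities and their applications. \textit{Transactions of the American Mathematical Society} 359, 2851--2879.
\end{list}

\end{document}
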